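\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setting}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sasakian manifolds with nef anti-canonical class]
{Beauville--Bogomolov--Yau decomposition\\ for Sasakian manifolds\\ with nef anti-canonical class}
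\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of compact Sasakian manifolds with nef basic first Chern class, without assuming that the Reeb orbits are closed. Such a manifold either admits a metric whose transverse Ricci form is semipositive everywhere and positive on a dense open set, or has a periodic Reeb flow. In the second case, the leaf space of a finite cover is a locally constant fibration over a Calabi--Yau variety with rationally connected fibers.

In particular, on an irregular Sasakian manifold, nefness of the basic first Chern class implies its semipositivity, its bigness, and the finiteness of the fundamental group. We deduce that the Albanese map is a submersion for all Sasakian and Vaisman manifolds with nef anti-canonical class. The proof recovers the Reeb field from intersection numbers on a geometric invariant theory quotient of the K\"ahler cone.
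\end{abstract}

\maketitle
\tableofcontents

\section{Overview and results}\label{sec-intro}

\subsection{The main result}

The Beauville--Bogomolov--Yau decomposition \cite{Bea83} describes compact K\"ahler manifolds with $c_1=0$. It was extended to semipositive anti-canonical bundles in \cite{DPS96,CDP15} by holonomy methods. These methods do not apply to nef anti-canonical bundles, which need not be semipositive \cite[Example~1.7]{DPS94}. The nef case was settled through the positivity of direct images: for projective manifolds in \cite{CH19}, for projective klt pairs in \cite{MW}, and for K\"ahler generalized pairs in \cite{MWWZ}.

This paper treats the corresponding problem in Sasakian geometry. Let $M$ be a compact connected Sasakian manifold of dimension $2n+1\geq3$, with contact form $\eta$ and Reeb field $\xi$. The Reeb foliation is transversely K\"ahler, and its anti-canonical class is the basic first Chern class $c_1^B(M)$. We call $M$ \textit{quasi-regular} if the Reeb flow is periodic, and \textit{irregular} otherwise. In the quasi-regular case, the leaf space is a projective orbifold, which we record as a klt pair $(X,\Delta)$, where $\Delta$ is the branch divisor. In the irregular case, the leaf space is not Hausdorff, and the results above say nothing about it.

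\begin{defi}
The class $c_1^B(M)$ is \textit{nef} if $c_1^B(M)+\varepsilon[d\eta]$ is a transverse K\"ahler class for every $\varepsilon>0$ (cf.~\cite{ZZ}).

We say that $M$ is \textit{quasi-positive} if, for some basic function $\varphi$, the form $\eta+d^c\varphi$ defines a Sasakian structure whose transverse Ricci form is semipositive on $M$ and positive on a dense open subset.
\end{defi}

\begin{thm}\label{thm-main}
Let $M$ be a compact Sasakian manifold of dimension $2n+1$ such that $c_1^B(M)$ is nef. Then exactly one of the following holds:
\begin{itemize}
\item[$(1)$] $M$ is quasi-positive.
\item[$(2)$] $M$ is quasi-regular, and its leaf space satisfies $(K_X+\Delta)^n=0$.
\end{itemize}
In case $(1)$, the group $\pi_1(M)$ is finite, and $M$ has no nonzero basic holomorphic covariant tensor of positive degree.

In case $(2)$, there is a finite unramified cover $M'\to M$ whose leaf space admits a locally constant fibration $(X',\Delta')\to Y$ with rationally connected fibers, where $Y$ is a projective klt variety with $K_Y\equiv0$.
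\end{thm}

Every Reeb field is a limit of periodic ones, so one might hope to reduce Theorem~\ref{thm-main} to the orbifold case by approximation. The next theorem shows that in case $(2)$ nefness is destroyed by every change of the Reeb direction.

Let $T$ be a compact torus of automorphisms of $M$ containing the Reeb flow, and let $\ft$ be its Lie algebra. Each element of the \textit{Reeb cone}
\[
\ft^+:=\{\zeta\in\ft\mid \eta(\zeta)>0\text{ on }M\}
\]
is the Reeb field of a Sasakian manifold $M_\zeta$ with the same CR structure as $M$.

\begin{thm}\label{thm-unique}
In case $(2)$ of Theorem~\ref{thm-main}, the class $c_1^B(M_\zeta)$ is nef only when $\zeta$ is a positive multiple of $\xi$.
\end{thm}

We compare these statements with earlier work. Sasakian manifolds with $c_1^B=0$ or $c_1^B<0$ are known to be quasi-regular (see \cite{BGM06,BG08}). He and Sun \cite{HS15} studied how a reducible transverse metric restricts the Reeb field, and treated nonnegative transverse bisectional curvature. Nefness provides neither a metric with a curvature sign nor a parallel splitting. Moreover, Theorem~\ref{thm-main} forces quasi-regularity as soon as $c_1^B$ fails to be big, even when the transverse geometry is simply connected and has no Calabi--Yau factor. That positivity of $c_1^B$ can change within the Reeb cone was shown in \cite{BT20}. For K\"ahler foliations with the opposite sign of curvature, see \cite{Tou,CT}.

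The new content of Theorem~\ref{thm-main} is the dichotomy, including the existence of the metric in case $(1)$. Once quasi-regularity is known, the fibration in case $(2)$ is taken from \cite{MW,MWWZ}. We do not obtain a decomposition theorem for arbitrary transversely K\"ahler foliations, since our proof uses the algebraic structure of the cone over $M$.

\subsection{Applications of the main result}

The first application says that the gap between nefness and semipositivity disappears in the irregular case.

\begin{cor}\label{cor-irr}
Let $M$ be a compact irregular Sasakian manifold. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $c_1^B(M)$ is nef;
\item[$(2)$] $c_1^B(M)$ contains a smooth semipositive basic $(1,1)$-form;
\item[$(3)$] $M$ is quasi-positive.
\end{itemize}
Assume that they hold, and let $T$ be the closure of the Reeb flow. Then either $c_1^B(M)$ is positive, or there is a closed Reeb orbit whose connected stabilizer in $T$ acts on the normal space with complex determinant one.
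\end{cor}

The second application is the Sasakian form of the conjecture of Demailly--Peternell--Schneider on Albanese maps (see \cite{DPS96}).

\begin{cor}\label{cor-alb}
Let $M$ be a compact Sasakian manifold such that $c_1^B(M)$ is nef. Then every nonzero basic holomorphic $p$-form on $M$ is nowhere vanishing. In particular, the Albanese map of $M$ is a surjective submersion.
\end{cor}

The third application concerns a class of non-K\"ahler complex manifolds.

\begin{cor}\label{cor-vaisman}
Let $W$ be a compact Vaisman manifold of dimension at least two such that $-K_W$ is nef. Then every nonzero holomorphic $p$-form on $W$ is nowhere vanishing, and the Albanese map of $W$ is a surjective submersion. Moreover, the Sasakian manifold $M$ in a presentation of $W$ as a quotient of a cone by $\ZZ$ satisfies the conclusion of Theorem~\ref{thm-main}.
\end{cor}

\subsection{Strategy of the proof of the main result}

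Let $V$ be the K\"ahler cone over $M$. Since $V$ cannot be divided by the complexified Reeb flow, we divide it by the whole torus $T_\CC$.

In Section~\ref{sec-git}, we show that nefness yields a projective quotient $Z$ and a family of $\QQ$-divisors
\[
D_c=D_0+E_c\qquad(c\in\ft^*_\QQ)
\]
on $Z$, with $E_c$ linear in $c$. The divisor $D_0$, which is the orbifold anti-canonical divisor, is nef. The divisor $D_c$ is $\QQ$-effective for all small $c$ with $\langle c,\xi\rangle>0$. The idea of taking a quotient at the anti-canonical level goes back to Futaki \cite{Fut87}.

In Section~\ref{sec-dich}, we distinguish two cases. If $D_0$ is not big, there is a rational curve class $\gamma$, nonnegative on effective divisors, with $D_0\cdot\gamma=0$. The rational linear form $c\mapsto E_c\cdot\gamma$ is then nonnegative on the half-space defined by $\xi$, so it is proportional to $\xi$. If $D_0$ is big, we construct a pluri-anti-canonical section on $V$ with negative weight for $\xi$.

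In Section~\ref{sec-pos}, we combine such a section with the finite generation theorem of \cite{BCHM10} to write down a semipositive metric. Section~\ref{sec-app} contains the proofs of the corollaries and some examples.

\section{Preliminaries and technical results}\label{sec-pre}

\subsection{Notation and conventions}

We refer to \cite{BG08} for Sasakian geometry and to \cite{KM98} for singularities of pairs.

Let $V=M\times\RR_{>0}$ be the K\"ahler cone, with radial coordinate $r$ and complex structure $J$, so that $\xi=J(r\partial_r)$. We identify $M$ with $\{r=1\}$. Fix a torus $T$ as in Section~\ref{sec-intro}. Rationality in $\ft$ and $\ft^*$ refers to the lattices of cocharacters and characters.

The torus acts naturally on $K_V$. A section $s$ of $K_V^{-m}$ has \textit{weight} $u\in\ft^*$ if $t^*s=t^us$ for all $t\in T$. A nonzero section with a weight is called an \textit{eigensection}.

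We use the following description of the cone (see \cite{vC11,CS18}). Adding a vertex $o$ makes $\overline V=V\cup\{o\}$ a normal affine variety, on which $T_\CC$ acts algebraically and effectively. There is a closed embedding
\begin{equation}\label{eq-emb}
(z_1,\dots,z_N)\colon(\overline V,o)\hookrightarrow(\CC^N,0)
\end{equation}
by nonzero functions $z_j$ whose weights $u_j$ are positive on $\ft^+$.

A fibration $(X,\Delta)\to Y$ is \textit{locally constant} if it is the quotient of $Y^{\rm univ}\times(F,\Delta_F)$ by the diagonal action given by a representation $\pi_1(Y)\to\operatorname{Aut}(F,\Delta_F)$. We need the structure theorem in the following form.

\begin{thm}[{\cite{MW}, \cite[Theorem~1.1]{MWWZ}}]\label{thm-MW}
Let $(X,\Delta)$ be a projective klt pair such that $-(K_X+\Delta)$ is nef. Then there are a finite quasi-\'etale cover $\nu\colon X'\to X$ and a locally constant fibration $(X',\nu^*\Delta)\to Y$ with rationally connected fibers, where $Y$ is a projective klt variety with $K_Y\equiv0$.
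\end{thm}

\subsection{Homogeneous metrics and rational Reeb fields}

Let $\zeta\in\ft^+$. The flow of $-J\zeta$ identifies $V$ with $M\times\RR$. Define a function $r_\zeta$ by $r_\zeta|_M=1$ and $(-J\zeta)\log r_\zeta=1$, and set
\[
\omega_\zeta:=\ddb\log r_\zeta^2.
\]
This form is semipositive, with kernel spanned by $\zeta$ and $J\zeta$. The pair $(V,r_\zeta)$ is the cone over $M_\zeta$.

A smooth Hermitian metric $h$ on $K_V^{-1}$ is called \textit{$\zeta$-homogeneous} if it is invariant under $T$ and under the flow of $J\zeta$. Its curvature form $\Theta(h)$ is basic for the foliation spanned by $\zeta$ and $J\zeta$. The transverse volume form of $M$ defines a $\xi$-homogeneous metric whose curvature is the transverse Ricci form. By the transverse $\partial\overline\partial$-lemma \cite{ElK90} and averaging over $T$, the class $c_1^B(M)$ is nef if and only if, for every $\varepsilon>0$, there is a $\xi$-homogeneous metric $h$ with
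\begin{equation}\label{eq-nef}
\Theta(h)+\varepsilon\omega_\xi>0\quad\text{on }\ker\eta\subset TM.
\end{equation}

Suppose that $\zeta$ is rational. It generates a subgroup $\CC^*\subset T_\CC$, and the quotient of $V$ by this subgroup is a projective orbifold $(X_\zeta,\Delta_\zeta)$. Set $K_\zeta:=K_{X_\zeta}+\Delta_\zeta$. There is an ample $\QQ$-divisor $L_\zeta$ such that, for $a\in\QQ$ and sufficiently divisible $m$,
\begin{equation}\label{eq-sections}
H^0\bigl(X_\zeta,m(-K_\zeta+aL_\zeta)\bigr)
=\bigoplus_{\langle u,\zeta\rangle=ma}H^0(V,K_V^{-m})_u.
\end{equation}
Here the subscript $u$ denotes the weight space.

\begin{lemm}\label{lem-ample}
Assume that $c_1^B(M)$ is nef, and let $\varepsilon>0$. Then $-K_\zeta+aL_\zeta$ is ample for every rational pair $(\zeta,a)$ sufficiently close to $(\xi,\varepsilon)$.
\end{lemm}

\begin{proof}
Take $h$ as in \eqref{eq-nef}, and let $h_\zeta$ be the $\zeta$-homogeneous metric that agrees with $h$ along $M$. Both $h_\zeta$ and $r_\zeta$ depend smoothly on $\zeta$. Since $M$ is compact, the form $\Theta(h_\zeta)+a\omega_\zeta$ is positive on $\ker\eta$ for $(\zeta,a)$ near $(\xi,\varepsilon)$. For a rational pair, it is the curvature of the orbifold metric $h_\zeta r_\zeta^{-2a}$ on $-K_\zeta+aL_\zeta$. The Kodaira--Baily embedding theorem \cite{Bai57} gives the ampleness.
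\end{proof}

The neighborhood in Lemma~\ref{lem-ample} depends on $\varepsilon$, and we have no control over its size.

\subsection{Weights along closed Reeb orbits}

Let $O\subset V$ be a one-dimensional $T_\CC$-orbit. Such orbits correspond to the fixed points of $T_\CC$ on $X_\zeta$, for any rational $\zeta\in\ft^+$. By the Borel fixed point theorem, every nonempty invariant Zariski-closed subset of $V$ contains one.

The Lie algebra $\ft_O\subset\ft$ of the stabilizer is a hyperplane disjoint from $\ft^+$. Let $w_O\in\ft_O^*$ be the sum of the weights of $\ft_O$ on $T_pV$, where $p\in O$. If a section of $K_V^{-m}$ of weight $mc$ does not vanish on $O$, then
\begin{equation}\label{eq-weight}
c|_{\ft_O}=-w_O.
\end{equation}
For $\zeta\in\ft^+$ and $a\in\RR$, let $c_O(\zeta,a)\in\ft^*$ be the unique solution of \eqref{eq-weight} with $\langle c,\zeta\rangle=a$. It is continuous in $(\zeta,a)$. It depends only on the connected component of the fixed locus containing $O$, so only finitely many such functions occur. Let $\Pi(\zeta,a)$ be the convex hull of the points $c_O(\zeta,a)$.

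\begin{lemm}\label{lem-polytope}
There are $\rho>0$ and a neighborhood $\mathcal N$ of $\xi$ in $\ft^+$ such that
\[
c\in\Pi(\zeta,\langle c,\zeta\rangle)
\quad\text{for all }\zeta\in\mathcal N\text{ and all }c\in\ft^*\text{ with }|c|<\rho.
\]
\end{lemm}

\begin{proof}
We first show that $0$ is an interior point of $\Pi(\xi,0)$ in the hyperplane $\xi^\perp$. It suffices to find, for each $v\in\ft\setminus\RR\xi$, an orbit $O$ with $\langle c_O(\xi,0),v\rangle<0$.

Adding a multiple of $\xi$ to $v$ does not change this pairing. Hence we may assume that $\min_j\langle u_j,v\rangle=0$, with $u_j$ as in \eqref{eq-emb}. Say $\langle u_1,v\rangle=0$, and take $x\in V$ with $z_1(x)\neq0$. As $\tau\to\infty$, the points
\[
\bigl(e^{-\tau\langle u_j,v\rangle}z_j(x)\bigr)_{j=1}^N\in V
\]
converge to a point of $\overline V\setminus\{o\}$ at which $v$ vanishes. Thus the zero set of $v$ in $V$ contains a one-dimensional orbit $O$.

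For $p\in O$, the weights of $v$ on $T_pV\subset\CC^N$ are nonnegative. They are not all zero, since a nonzero Killing field cannot vanish at a point together with its derivative. Therefore
\[
\langle c_O(\xi,0),v\rangle=-\langle w_O,v\rangle<0.
\]

Now fix a complement $\mathfrak a$ of $\RR\xi$ in $\ft$. For $\zeta$ near $\xi$, restriction identifies the affine hyperplane $\{\langle\cdot,\zeta\rangle=a\}$ with $\mathfrak a^*$. By continuity of the points $c_O$, the image of $\Pi(\zeta,a)$ contains a fixed ball around $0\in\mathfrak a^*$ for all $(\zeta,a)$ near $(\xi,0)$. The lemma follows.
\end{proof}

\section{Anti-canonical quotients of the cone}\label{sec-git}

From now until the end of Section~\ref{sec-pos}, we assume that $c_1^B(M)$ is nef. With $\rho$ as in Lemma~\ref{lem-polytope}, consider the rational half-ball
\[
\mathcal H:=\{c\in\ft^*_\QQ\mid |c|<\rho,\ \langle c,\xi\rangle>0\}.
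\]
For $c\in\ft_\QQ^*$, let $U_c\subset V$ be the set of points at which some element of $H^0(V,K_V^{-m})_{mc}$, with $m>0$, does not vanish. The definition of $U_c$ involves no Reeb field.

\subsection{Construction of the quotient}

\begin{prop}\label{prop-git}
The following assertions hold:
\begin{itemize}
\item[$(1)$] For $c\in\mathcal H$, the set $U_c$ is nonempty and has a projective good quotient
\[
U_c/\!\!/T_\CC=\operatorname{Proj}\bigoplus_{m}H^0(V,K_V^{-m})_{mc}.
\]
\item[$(2)$] Only finitely many subsets of $V$ are of the form $U_c$ with $c\in\mathcal H$.
\item[$(3)$] If $c\in\mathcal H$ avoids a certain finite union of proper affine subspaces of $\ft^*$, then all stabilizers on $U_c$ are finite, and the quotient is geometric.
\end{itemize}
\end{prop}

\begin{proof}
Let $c\in\mathcal H$. Apply Lemma~\ref{lem-ample} with $\varepsilon=\langle c,\xi\rangle$. We obtain a rational $\zeta\in\mathcal N$ such that $-K_\zeta+aL_\zeta$ is ample for $a:=\langle c,\zeta\rangle$. By \eqref{eq-sections}, the set $U_c$ is the inverse image of the semistable locus of $X_\zeta$ for this polarization, with the linearization shifted by $c$. This gives the projective quotient \cite{MFK94}.

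By the weight criterion for torus actions, a point $x$ belongs to $U_c$ if and only if $c$ lies in the convex hull of
\[
\{c_O(\zeta,a)\mid O\subset\overline{T_\CC\cdot x}\}.
\]
For general $x$, this convex hull is $\Pi(\zeta,a)$, which contains $c$ by Lemma~\ref{lem-polytope}. This proves $(1)$.

Partition $V$ according to the set of components of the fixed locus that meet $\overline{T_\CC\cdot x}$. This partition is finite and independent of $c$ and $\zeta$. By the criterion, each $U_c$ is a union of its pieces, which proves $(2)$.

If the stabilizer of a point $x\in U_c$ has Lie algebra $\mathfrak s\neq0$, then, as in \eqref{eq-weight}, the restriction $c|_{\mathfrak s}$ is the negative of the sum of the weights on $T_xV$. Only finitely many such conditions occur. If $c$ satisfies none of them, all orbits in $U_c$ have the same dimension and are therefore closed in $U_c$. This proves $(3)$.
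\end{proof}

\begin{setup}\label{setting}
By Proposition~\ref{prop-git}, we may fix a sequence $c_k\in\mathcal H$ such that $c_k\to0$, the set $U:=U_{c_k}$ is independent of $k$, and all stabilizers on $U$ are finite. Set
\[
Z:=U/T_\CC\quad\text{and}\quad d:=\dim Z.
\]
The variety $Z$ is projective. It has finite quotient singularities, and so it is $\QQ$-factorial.
\end{setup}

\subsection{The divisors attached to the weights}

We describe eigensections by divisors on $Z$, in the manner of Altmann--Hausen \cite{AH06}. Since the action is effective, we can choose nonzero rational functions $\chi^u$ of weight $u$ on $V$, for all characters $u$, such that $\chi^{u+u'}=\chi^u\chi^{u'}$. Choose also a nonzero rational section $\sigma$ of $K_V^{-1}$ of weight zero. The rational sections of $K_V^{-m}$ of weight $mc$ are exactly
\[
g\,\chi^{mc}\sigma^m\qquad(g\in\CC(Z)).
\]
Their zeros and poles are invariant divisors. For an invariant prime divisor $P\subset V$, define $v_P\in\ft$ by $\langle u,v_P\rangle=\ord_P\chi^u$, and set
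\[
o_P(c):=\ord_P\sigma+\langle c,v_P\rangle.
\]
Then
\begin{equation}\label{eq-order}
\ord_P(g\,\chi^{mc}\sigma^m)=\ord_P g+m\,o_P(c).
\end{equation}

The invariant prime divisors $P$ that meet $U$ correspond bijectively to the prime divisors $\overline P$ on $Z$. For these, we have $\ord_P=e_P\ord_{\overline P}$ on $\CC(Z)$, with $e_P\in\ZZ_{>0}$. For $c\in\ft_\QQ^*$, define
\[
D_c:=\sum_{P\cap U\neq\emptyset}\frac{o_P(c)}{e_P}\,\overline P=D_0+E_c.
\]
The $\QQ$-divisor $E_c$ depends linearly on $c$. By \eqref{eq-order}, for sufficiently divisible $m$ we have
\begin{equation}\label{eq-Z}
H^0(Z,mD_c)=H^0(U,K_V^{-m})_{mc}.
\end{equation}

\begin{lemm}\label{lem-divisors}
In Setting~\ref{setting}, the following assertions hold:
\begin{itemize}
\item[$(1)$] Each $D_{c_k}$ is ample. For $m$ sufficiently large and divisible, depending on $k$, every section of $mD_{c_k}$ extends to a section of $K_V^{-m}$ on $V$.
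\item[$(2)$] The divisor $D_0$ is nef.
\item[$(3)$] If $U_c\neq\emptyset$, then $D_c$ is $\QQ$-linearly equivalent to an effective divisor. This applies to every $c\in\mathcal H$.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{eq-order}, a multiple of $D_{c_k}$ is the tautological polarization of the $\operatorname{Proj}$ in Proposition~\ref{prop-git}\,(1). This gives $(1)$. Letting $k\to\infty$ gives $(2)$. For $(3)$, restrict a nonzero section from $V$ to $U$ and use \eqref{eq-Z}.
\end{proof}

\section{Rationality of the Reeb field}\label{sec-dich}

We work in Setting~\ref{setting}. When $d=0$, we regard $D_0$ as big.

\subsection{The non-big case}

\begin{prop}\label{prop-rational}
Assume that $D_0$ is not big. Then $\xi$ is a positive multiple of a rational vector. Moreover, the weight $u$ of every eigensection of $K_V^{-m}$ on $V$, with $m>0$, satisfies $\langle u,\xi\rangle\geq0$.
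\end{prop}

\begin{proof}
Let $\nu<d$ be the numerical dimension of the nef $\QQ$-divisor $D_0$. Take an ample Cartier divisor $H$ on $Z$, and set
\[
\gamma:=D_0^\nu\cdot H^{d-\nu-1}.
\]
This is a rational curve class with $D_0\cdot\gamma=0$. As a product of nef classes, it is nonnegative on effective divisors. Since $H\cdot\gamma>0$, it is positive on ample divisors.

The linear form $c\mapsto E_c\cdot\gamma$ takes rational values on $\ft^*_\QQ$. Hence there is $\ell\in\ft_\QQ$ such that
\[
\langle c,\ell\rangle=E_c\cdot\gamma=D_c\cdot\gamma\qquad(c\in\ft_\QQ^*).
\]
By Lemma~\ref{lem-divisors}\,(3), the form $\ell$ is nonnegative on $\mathcal H$. By density and homogeneity, it is nonnegative on the half-space $\{\langle\cdot,\xi\rangle\geq0\}$. Therefore $\ell=\lambda\xi$ for some $\lambda\geq0$. Since $D_{c_1}$ is ample, we have $\langle c_1,\ell\rangle>0$, and so $\lambda>0$.

Finally, if $u=mc$ is the weight of an eigensection on $V$, then Lemma~\ref{lem-divisors}\,(3) gives $\lambda\langle c,\xi\rangle=D_c\cdot\gamma\geq0$.
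\end{proof}

\subsection{The big case}

\begin{prop}\label{prop-negative}
Assume that $D_0$ is big. Then, for some $m>0$, there is an eigensection of $K_V^{-m}$ on $V$ whose weight $u$ satisfies $\langle u,\xi\rangle<0$.
\end{prop}

\begin{proof}
The divisor $D_c$ is big for all small $c$, so such sections exist on $U$. We must find one without poles along the prime divisors $P\subset V\setminus U$. There are finitely many such $P$, and they are invariant. We call $P$ \textit{horizontal} if $\ord_P$ is trivial on $\CC(Z)$, and \textit{vertical} otherwise.

\setcounter{step}{0}
\begin{step}[Horizontal divisors]
Let $P$ be horizontal. We claim that $o_P(0)>0$.

By \eqref{eq-order}, every nonzero rational section of weight $mc$ has order $m\,o_P(c)$ along $P$. Hence $o_P\geq0$ on $\mathcal H$ by Proposition~\ref{prop-git}\,(1), and so $o_P(0)\geq0$. Suppose that $o_P(0)=0$. Then $v_P$ is nonnegative on $\mathcal H$, and thus $v_P=\lambda\xi$ with $\lambda\geq0$. Every nonzero function of weight $u$ then has order $\lambda\langle u,\xi\rangle$ along $P$.

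If $\lambda=0$, no eigenfunction vanishes on $P$. This is impossible, because the ideal of $P$ in the coordinate ring of $\overline V$ is nonzero and invariant. If $\lambda>0$, all the coordinates in \eqref{eq-emb} vanish on $P$, which is also impossible. The claim follows.

Consequently, for all $c$ near $0$, no rational section of weight $mc$ has a pole along a horizontal divisor.
\end{step}

\begin{step}[Vertical divisors]
Let $P$ be vertical. By Abhyankar's inequality for the extension $\CC(Z)\subset\CC(V)$, the residue field of $\ord_P|_{\CC(Z)}$ has transcendence degree $d-1$. This valuation is therefore divisorial \cite[Lemma~2.45]{KM98}.

Choose a projective resolution $\pi\colon Z'\to Z$ such that, for every vertical $P$, we have $\ord_P|_{\CC(Z)}=e_P\ord_{P'}$ for a prime divisor $P'\subset Z'$ and an integer $e_P>0$. Set
\[
b_P(c):=\mult_{P'}(\pi^*D_c)-\frac{o_P(c)}{e_P}.
\]
This is an affine function of $c$. By \eqref{eq-order}, a section of $mD_c$ is regular along $P$ if and only if its pullback to $Z'$ has order at least $m\,b_P(c)$ along $P'$.

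By Lemma~\ref{lem-divisors}\,(1), some multiple of $D_{c_k}$ is base-point-free and all its sections are regular along $P$. Hence $b_P(c_k)\leq0$ for every $k$, and so $b_P(0)\leq0$.
\end{step}

\begin{step}[Conclusion]
By Step~2, the divisor
\[
D'_c:=\pi^*D_c-\sum_{P\text{ vertical}}\max\{b_P(c),0\}\,P'
\]
tends to the big divisor $\pi^*D_0$ as $c\to0$. Choose a rational $c$ with $\langle c,\xi\rangle<0$, so small that $D'_c$ is big and the conclusion of Step~1 applies. A nonzero section of $mD'_c$ gives a section of $K_V^{-m}$ on $U$ of weight $mc$ that has no pole along any divisor of $V$. Since $V$ is smooth, it extends to $V$. \qedhere
\end{step}
\end{proof}

\section{The structure theorem}\label{sec-pos}

\subsection{Construction of a semipositive metric}

\begin{prop}\label{prop-metric}
Assume that $c_1^B(M)$ is nef and that some $K_V^{-m_0}$, with $m_0>0$, has an eigensection $s$ of weight $m_0c$ with $\langle c,\xi\rangle<0$. Then the following assertions hold:
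\begin{itemize}
\item[$(1)$] There are a rational $\zeta\in\ft^+$ and an effective $\QQ$-divisor $B_\zeta$ such that the pair $(X_\zeta,\Delta_\zeta+B_\zeta)$ is klt and $-(K_\zeta+B_\zeta)$ is ample.
\item[$(2)$] Some $K_V^{-m}$, with $m>0$, has eigensections $s_1,\dots,s_l$ without common zeros on $V$ whose weights $\mu_i$ satisfy $\langle\mu_i,\xi\rangle\leq0$ for all $i$ and $\langle\mu_1,\xi\rangle<0$.
\item[$(3)$] The manifold $M$ is quasi-positive.
\end{itemize}
\end{prop}

\begin{proof}
$(1)$ Set $b:=-\langle c,\xi\rangle>0$ and $B:=\Div(s)/m_0$. Fix a rational $t\in(0,1)$ such that $(V,tB)$ is klt. By Lemma~\ref{lem-ample}, there is a rational pair $(\zeta,a)$ such that $-K_\zeta+aL_\zeta$ is ample and
\[
0<a<tb/2,\qquad\langle c,\zeta\rangle<-b/2.
\]
The divisor $tB$ is the pullback of an effective $\QQ$-divisor
\[
B_\zeta\sim_\QQ t\bigl(-K_\zeta+\langle c,\zeta\rangle L_\zeta\bigr).
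\]
Since $V$ is locally the product of an orbifold chart and a disc, the pair $(X_\zeta,\Delta_\zeta+B_\zeta)$ is klt. Furthermore,
\[
-(K_\zeta+B_\zeta)\sim_\QQ(1-t)(-K_\zeta+aL_\zeta)+\bigl(-t\langle c,\zeta\rangle-(1-t)a\bigr)L_\zeta.
\]
The last coefficient is positive, so this divisor is ample.

\smallskip
$(2)$ On a projective klt log Fano pair, the multigraded section ring of finitely many Cartier divisors is finitely generated \cite[Corollaries~1.1.9 and~1.3.2]{BCHM10}. Apply this to $-qK_\zeta$, $qL_\zeta$, and $-qL_\zeta$, where $q$ is sufficiently divisible. By \eqref{eq-sections}, the ring
\[
R:=\bigoplus_{m\in q\ZZ_{\geq0}}\ \bigoplus_{\langle u,\zeta\rangle\in q\ZZ}H^0(V,K_V^{-m})_u
\]
is finitely generated. Choose generators $f_j$ that are eigensections, of degrees $m_j\geq0$ and weights $\lambda_j$. If $m_j=0$, then $f_j$ is a function and $\langle\lambda_j,\xi\rangle\geq0$. Fix $\varepsilon>0$ smaller than every positive number of the form $\langle\lambda_j,\xi\rangle/m_j$ with $m_j>0$.

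Apply Lemma~\ref{lem-ample} again to obtain a rational pair $(\zeta',a')$ near $(\xi,\varepsilon/2)$ such that $-K_{\zeta'}+a'L_{\zeta'}$ is ample. We take it so close that $\langle\cdot,\xi\rangle<\varepsilon$ on the polytope $\Pi(\zeta',a')$.

Let $x\in V$. By ampleness, there is an eigensection $f$ of some $K_V^{-m}$, with $m>0$, such that $f(x)\neq0$ and its weight $u$ lies in $m\,\Pi(\zeta',a')$. Thus $\langle u,\xi\rangle<\varepsilon m$. After replacing $f$ by a power, we may assume that $f\in R$. Then some monomial in the $f_j$, of the same degree and weight as $f$, does not vanish at $x$. One of its factors must satisfy $m_j>0$ and $\langle\lambda_j,\xi\rangle<\varepsilon m_j$. By the choice of $\varepsilon$, this factor has $\langle\lambda_j,\xi\rangle\leq0$.

Hence the generators with $m_j>0$ and $\langle\lambda_j,\xi\rangle\leq0$ have no common zero on $V$. Adjoining $s$ and passing to powers of a common degree, we obtain $(2)$.

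\smallskip
$(3)$ Define a metric $h=e^{-\psi}$ on $K_V^{-1}$ by the local weights
\begin{equation}\label{eq-metric}
\psi:=\frac1m\log\sum_{i=1}^l|s_i|^2\,r^{-2\langle\mu_i,\xi\rangle}.
\end{equation}
It is smooth by $(2)$. The flow of $-J\xi$ at time $\tau$ multiplies $s_i$ by $e^{\tau\langle\mu_i,\xi\rangle}$ and $r$ by $e^\tau$, so $h$ is $\xi$-homogeneous.

Let $p_i\in[0,1]$ be the ratio of the $i$-th summand in \eqref{eq-metric} to the whole sum. The convexity of $(x_i)\mapsto\log\sum e^{x_i}$ gives
\begin{equation}\label{eq-curv}
\Theta(h)\geq\frac1m\sum_{i=1}^lp_i\,\bigl(-\langle\mu_i,\xi\rangle\bigr)\,\omega_\xi\geq0.
\end{equation}
Thus $\Theta(h)|_M$ is a semipositive basic representative of $2\pi c_1^B(M)$, and it is transversely positive on the dense open set $\{s_1\neq0\}$. By the transverse Calabi--Yau theorem \cite{ElK90}, it is the transverse Ricci form of $\eta+d^c\varphi$ for some basic function $\varphi$.
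\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $D_0$ is big, then $M$ is quasi-positive by Propositions~\ref{prop-negative} and~\ref{prop-metric}.

Suppose that $D_0$ is not big. By Proposition~\ref{prop-rational}, a positive multiple $\zeta$ of $\xi$ is rational. Hence $M$ is quasi-regular, with leaf space $(X,\Delta)=(X_\zeta,\Delta_\zeta)$. The divisor $-K_\zeta$ is nef by \eqref{eq-nef}. If it were big, a multiple of $-K_\zeta-\delta L_\zeta$ would have a nonzero section for some rational $\delta>0$. By \eqref{eq-sections}, this would contradict the second assertion of Proposition~\ref{prop-rational}. Therefore $(K_X+\Delta)^n=0$.

The two cases exclude each other, because $\int_Mc_1^B(M)^n\wedge\eta$ is positive in case $(1)$ and zero in case $(2)$.

\smallskip
Assume that we are in case $(1)$, and use the metric with quasi-positive transverse Ricci form. Let $\tau$ be a basic holomorphic covariant tensor of positive degree. The transverse Bochner formula expresses the basic Laplacian of $|\tau|^2$ as the sum of $|\nabla\tau|^2$ and a nonnegative Ricci term. Integrating over $M$ shows that $\tau$ vanishes wherever the Ricci form is positive. Hence $\tau=0$.

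Take $\zeta$ as in Proposition~\ref{prop-metric}\,(1). Braun's theorem \cite{Bra21} says that, for a klt log Fano pair $(X_\zeta,\Delta_\zeta+B_\zeta)$ in which $\Delta_\zeta$ has standard coefficients, the orbifold fundamental group of $((X_\zeta)_{\rm reg},\Delta_\zeta)$ is finite. The exact sequence
\[
\ZZ\to\pi_1(M)\to\pi_1^{\rm orb}(X_\zeta,\Delta_\zeta)\to1
\]
then shows that $\pi_1(M)$ is virtually cyclic. If it were infinite, a finite cover of $M$ would have $b_1=1$. This is impossible, since compact Sasakian manifolds have even first Betti number \cite{BG08}.

\smallskip
In case $(2)$, apply Theorem~\ref{thm-MW} to $(X,\Delta)$. The normalization $V'$ of $V\times_XX'$ is \'etale over $V$ in codimension one, since $V\to X$ is equidimensional. It is \'etale by purity of the branch locus. The inverse image $M'\subset V'$ of $M$ is a finite unramified cover with leaf space $(X',\nu^*\Delta)$, as required.
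\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
In case $(2)$, the divisor $D_0$ is not big. Suppose that $c_1^B(M_\zeta)$ is nef. The manifold $M_\zeta$ has the same cone $V$, with the same action of $T$. Proposition~\ref{prop-git}\,(1), applied to $M_\zeta$, shows that $U_c\neq\emptyset$ for every small rational $c$ with $\langle c,\zeta\rangle>0$. By Proposition~\ref{prop-rational}, all these $c$ satisfy $\langle c,\xi\rangle\geq0$. Hence $\zeta$ and $\xi$ define the same half-space.
\end{proof}

\section{Applications of the structure theorem}\label{sec-app}

\subsection{Irregular Sasakian manifolds}

\begin{proof}[Proof of Corollary~\ref{cor-irr}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear, and $(1)\Rightarrow(3)$ follows from Theorem~\ref{thm-main}.

For the last assertion, take $s_1,\dots,s_l$ as in Proposition~\ref{prop-metric}\,(2). Let $\Sigma\subset V$ be the common zero set of those $s_i$ with $\langle\mu_i,\xi\rangle<0$. If $\Sigma$ is empty, then $c_1^B(M)$ is positive by \eqref{eq-curv}.

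Otherwise, $\Sigma$ contains a one-dimensional orbit $O$, and some $s_i$ with $\langle\mu_i,\xi\rangle=0$ does not vanish on $O$. Since the Reeb flow is dense in $T$, we have $\mu_i=0$. Then \eqref{eq-weight} gives $w_O=0$, and $O\cap M$ is the required closed Reeb orbit.
\end{proof}

\subsection{Holomorphic forms and Albanese maps}

\begin{proof}[Proof of Corollary~\ref{cor-alb}]
Let $\alpha\neq0$ be a basic holomorphic $p$-form. We may assume that $p>0$, so we are in case $(2)$ of Theorem~\ref{thm-main}. After passing to a finite cover, we have a locally constant fibration $f\colon(X,\Delta)\to Y$ with rationally connected fiber $F$.

The form $\alpha$ defines a reflexive form on $X$. The fiber $F$ is klt, so it has no nonzero reflexive form of positive degree \cite[Theorem~5.1]{GKKP11}. The local product structure then shows that $\alpha=f^*\alpha_Y$ over $Y_{\rm reg}$, for a holomorphic $p$-form $\alpha_Y$ on $Y_{\rm reg}$.

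By the Bochner principle \cite[Theorem~A]{GGK19}, the form $\alpha_Y$ is parallel for a Ricci-flat K\"ahler metric on $Y_{\rm reg}$. Its normalized metric dual is a parallel, and hence holomorphic, $p$-vector field $\theta_Y$ with $\alpha_Y(\theta_Y)=1$.

The flat connection of $f$ lifts $\theta_Y$ to a $p$-vector field $\theta$ over $Y_{\rm reg}$. Since the pair $(X,\Delta)$ is locally a product, $\theta$ lifts holomorphically to every orbifold chart outside a subset of codimension at least two. It extends to the whole chart by the Hartogs theorem. The identity $\alpha(\theta)=1$ persists, so $\alpha$ has no zero.

The Albanese map of $M$ is defined by integrating the basic holomorphic $1$-forms. By the case $p=1$, a basis of these forms is linearly independent at every point. The map is therefore a submersion, and it is surjective since $M$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-vaisman}]
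After a suitable choice of the Vaisman metric $\omega_W$, we can write $W=V/\ZZ$, where $V$ is the cone over a compact Sasakian manifold $M$, and the Lee and anti-Lee fields lift to constant multiples of $J\xi$ and $\xi$ (see \cite{OV24}). These two fields are holomorphic and Killing on $W$, so their flows lie in a compact torus of holomorphic isometries.

For $\varepsilon>0$, take a metric on $-K_W$ with curvature at least $-\varepsilon\omega_W$, and average its weight over this torus. The pullback to $V$ is invariant under the flows of $\xi$ and $J\xi$. On $\ker\eta$, the pullback of $\omega_W$ is a constant multiple of $\omega_\xi$. Hence $c_1^B(M)$ is nef by \eqref{eq-nef}, and Theorem~\ref{thm-main} applies to $M$.

By \cite{Tsu94}, every holomorphic form on $W$ is basic for the foliation spanned by the Lee and anti-Lee fields. It thus induces a basic holomorphic form on $M$, and Corollary~\ref{cor-alb} gives the remaining assertions.
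\end{proof}

\subsection{Examples}

\begin{ex}
$(1)$ Irregularity cannot be dropped from Corollary~\ref{cor-irr}. Let $S$ be the ruled surface of \cite[Example~1.7]{DPS94}, whose anti-canonical bundle is nef but not semipositive. The circle bundle of a negative line bundle on $S$ is a regular Sasakian manifold on which $c_1^B$ is nef but not semipositive. Its fundamental group is infinite.

\smallskip
$(2)$ Case $(2)$ of Theorem~\ref{thm-main} occurs with Reeb cones of dimension greater than one. Let $M$ be the circle bundle of a negative line bundle on $C\times\PP^1$, where $C$ is an elliptic curve, with a product metric of constant curvature on the factors. A rotation of $\PP^1$ and the Reeb flow generate a two-dimensional torus. The class $c_1^B(M)$ is semipositive and not big. By Theorem~\ref{thm-unique}, no other ray of the Reeb cone has nef basic first Chern class.

\smallskip
$(3)$ In Corollary~\ref{cor-irr}, quasi-positivity cannot be replaced by positivity. Let $S$ be the Hirzebruch surface compactifying $T^*\PP^1$, and let $C\subset S$ be the zero section. Let $V$ be the complement of the zero section in $L^{-1}$, where $L$ is ample on $S$. Let $T$ be generated by the fiberwise circle action, with generator $\xi_0$, and a lift of a rotation of $\PP^1$. Choose a $T$-invariant positive metric on $L$.

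The bivector dual to the symplectic form of $T^*\PP^1$ gives a section of $K_V^{-1}$ of weight zero that has no zero over $C$. For large $m$, the eigensections of $-mK_S-L$ have negative weight for $\xi_0$ and no common zero outside $C$. These weights remain negative for an irrational direction $\xi\in\ft^+$ near $\xi_0$. Thus \eqref{eq-metric} shows that $c_1^B(M_\xi)$ is semipositive.

Over $C$, the section of weight zero writes the curvature of any $\xi$-homogeneous metric as $\ddb$ of a basic function. This form is not positive at a maximum of that function. Hence $c_1^B(M_\xi)$ is not positive.
\end{ex}

\end{document}
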